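\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\aver}[1]{\langle{#1}\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\bx}{{\bf x}}
\newcommand{\bfr}{{\bf r}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bv}{{\bf v}}
\newcommand{\cD}{{\cal D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Anomalous scaling beyond the $\eps$ expansion for a passive vector
field advected by a turbulent flow in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transverse vector field with pressure, advected by the Kraichnan velocity
with roughness exponent $\eps$, is considered in $d$ dimensions. The anomalous
exponents of its higher structure functions have been known only in the lowest
orders in $\eps$. They are derived here for all $0<\eps<2$ in the first order
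in $1/d$. The result is $\xi_{2m}=\eps\Lambda_m/d+O(d^{-2})$, where $\Lambda_m$
is the largest eigenvalue of an integer matrix independent of $\eps$. Thus the
one-loop mixing matrix is exact in this order. In the basis of zonal
polynomials the matrix yields sharp bounds on $\Lambda_m$ for every $m$, and
the large-$m$ form of each branch of correction exponents, for which only
empirical formulae were available. The $1/d$ expansion is formal in the same
sense as for the passive scalar. The statements about the matrix are proved.
\end{abstract}

\section*{Introduction}

The structure functions of a vector field $\varphi$ in a turbulent flow,
\begin{equation}\label{str}
S_n(r)=\aver{[\varphi_r(t,\bx+\bfr)-\varphi_r(t,\bx)]^n},
\qquad \varphi_r=\varphi_ir_i/r,
\end{equation}
are power-like in the inertial range $l\ll r\ll L$, between the dissipation
length and the external scale. The scaling is called anomalous when the
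external scale survives in this range through a factor $(r/L)^{-\xi_n}$
\cite{Frisch}. In field theory this factor comes from the operator product
expansion (OPE),
\begin{equation}\label{ope}
S_n(r)\propto r^{n\zeta}\sum\nolimits_F A_F\,(r/L)^{\Delta_F}.
\end{equation}
Here $\zeta$ is the dimensional exponent and $\Delta_F$ are the eigenvalues of
the matrix of critical dimensions of composite operators \cite{AAV}. The
smallest of them is $-\xi_n$, and the others give corrections to scaling.

There are two obstacles to using (\ref{ope}). The operators mix, and their
number grows quickly with $n$. Moreover, the matrix is calculated as a series
in a parameter $\eps$ whose physical value is not small. For the passive vector
field with pressure, Novikov \cite{Nov} reduced the first difficulty by
constructing minimal operator bases in two and three dimensions. For $d=3$ this
gave the exponents with $n\le18$ in the first order in $\eps$. The present
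paper treats the same model for finite $\eps$ and all even $n$, with $1/d$ as
the small parameter.

\section{A passive scalar admixture}

In Kraichnan's model \cite{Kraich} a scalar is carried by a Gaussian velocity
with covariance
\begin{equation}\label{vv}
\aver{v_i(t,\bx+\bfr)v_j(t',\bx)}=D_0\,\delta(t-t')
\int\frac{d\bq}{(2\pi)^d}\,P_{ij}(\bq)\,q^{-d-\eps}e^{{\rm i}\bq\bfr},
\end{equation}
where $P_{ij}(\bq)=\delta_{ij}-q_iq_j/q^2$ and $0<\eps<2$. The Kolmogorov value
is $\eps=4/3$. We write
\[
\gamma=2-\eps,\qquad n=2m,
\]
so that $S_2\propto r^\gamma$.

Two expansions are known for the scalar. The expansion in $\eps$ was started
with the method of zero modes \cite{GK} and continued with the renormalization
group to the orders $\eps^2$ and $\eps^3$ \cite{AAV,3loop}. The expansion in
$1/d$, due to Chertkov, Falkovich, Kolokolov and Lebedev \cite{CFKL,CF}, gives
\begin{equation}\label{scalar}
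\xi^{\rm scalar}_{2m}=2m(m-1)\eps/d+O(d^{-2})
\end{equation}
for all $0<\eps<2$.

We use three ideas of \cite{CFKL,CF}. At large $d$ the Hopf operator becomes a
first-order operator in the variables $r_{ab}^\gamma$. The exponents can be
read from the logarithms in the first correction. The terms that depend on all
the points can be studied separately from the rest. Those papers rely on the
Hopf operator being differential, which is no longer true in the presence of
pressure.

\section{A passive vector admixture}

The vector model \cite{AAR,AP} is defined by
\begin{equation}\label{model}
\pd_t\varphi_i+(v_j\pd_j)\varphi_i=\nu_0\pd^2\varphi_i-\pd_i{\cal P}+f_i,
\qquad \pd_i\varphi_i=0,
\end{equation}
with the velocity (\ref{vv}). The force $f$ is Gaussian, transverse, isotropic
and white in time, with correlation length $L$. The pair correlation function
has been analysed for all $\eps$ \cite{AAR,AP}, and $\xi_2=0$.

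The higher functions are governed by the mixing family of scalar operators
$(\pd\varphi)^n$. For them the published results known to us are all truncated
in $\eps$. Adzhemyan, Antonov and Runov \cite{AAR} found the one-loop
dimensions for $n=4$ and general $d$, and the one-loop matrices at large $d$.
For $d=2$ the matrices are triangular, and the exponents are known to two loops
\cite{AN}. For $d=3$ there are the one-loop values of \cite{Nov}. The highest
orders were reached by Adzhemyan, Antonov, Gol'din and Kompaniets \cite{AAGK}.
They diagonalized the one-loop large-$d$ matrices numerically up to $n=56$ and
proposed empirical formulae for the upper eigenvalues.

Our main result is that, for fixed $m$ and any $0<\eps<2$,
\begin{equation}\label{main}
\xi_{2m}=\eps\Lambda_m/d+O(d^{-2}),
\end{equation}
where $\Lambda_m$ is the largest eigenvalue of the matrix $K_m$ defined in
(\ref{K}) below. The other eigenvalues give the closest correction exponents.
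The derivation in section~\ref{sec:matrix} makes the two assumptions that also
underlie (\ref{scalar}).
\begin{itemize}
\item[(i)] At fixed positions of the points, the stationary correlation
functions have expansions in $1/d$ that can be calculated term by term.
\item[(ii)] In the inertial range they are sums of power-like contributions, as
in (\ref{ope}). The matrix of exponents does not depend on the forcing and also
expands in $1/d$.
\end{itemize}
Section~\ref{sec:spectrum}, on the spectrum of $K_m$, does not use these
assumptions.

\section{The basis and the matrix of critical dimensions for finite $\eps$}
\label{sec:matrix}

\subsection{The Hopf equation}

Let $C$ be the equal-time correlation tensor of the fields at the points
$\bx_1,\dots,\bx_n$. Let $\nabla_a$ and $P_a$ be the gradient and the
transverse projector for the $a$-th field, and put $\bx_{ab}=\bx_a-\bx_b$. We
omit the diffusivity, as is usual in the inertial range. Averaging
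(\ref{model}) over the white noises gives
\begin{equation}\label{hopf}
MC=-J,\qquad
M=\frac12\sum_{a,b}\aver{(P\,\bv\cdot\nabla)_a(P\,\bv\cdot\nabla)_b},
\end{equation}
with the factor $\delta(t-t')$ removed from the average. The source $J$ is a
sum, over pairs of points, of the force covariance times the $(n-2)$-point
function.

Write the spatial part of (\ref{vv}) as $D_{kl}(0)-W_{kl}(\bfr)$ and remove the
infrared cutoff in $W$. With a suitable unit of time,
\begin{equation}\label{W}
W_{kl}(\bfr)=r^\eps(\delta_{kl}-\eta\,r_kr_l/r^2),\qquad
\eta=\eps/(d-1+\eps).
\end{equation}
The terms $a=b$ in (\ref{hopf}) contain, in the momentum representation, the
product $P(\bk)P(\bk+\bq)P(\bk)$. Its average at fixed $q$ and fixed angle
$\vartheta$ between $\bk$ and $\bq$ is
\[
P(\bk)\left[1-\frac{q^2\sin^2\vartheta}{(d-1)|\bk+\bq|^2}\right].
\]
The unity in the bracket combines with the $D_{kl}(0)$ parts of the terms
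$a\ne b$. Together they form the square of the total momentum, which
annihilates $C$. What remains is
\begin{equation}\label{M}
M=-\sum_{a<b}P_aP_b\,W_{kl}(\bx_{ab})\nabla_{ak}\nabla_{bl}
+\kappa\sum_a(-\nabla_a^2)^{\gamma/2},
\end{equation}
\[
\kappa=\frac{g}{2(d-1)}\int_0^\infty dq\,q^{1-\eps}
\left\langle\frac{\sin^4\vartheta}{1+2q\cos\vartheta+q^2}\right\rangle .
\]
The brackets here denote the average over the unit sphere, and $g$ is
$D_0/(2\pi)^d$ times the area of the sphere. The last term of (\ref{M}) is the
nonlocal eddy diffusivity of \cite{AAR}. The trace of (\ref{W}) fixes $g$:
\[
\frac{d-\eta}{d-1}=g\int_0^\infty\frac{dq}{q^{1+\eps}}\,
\aver{1-\cos(q\cos\vartheta)}
=\frac{g\,\Gamma(1-\eps/2)\,\Gamma(d/2)}{2^\eps\,\eps\,\Gamma((d+\eps)/2)} .
\]
At large $d$ the angle concentrates at $\pi/2$. Hence, up to relative
corrections $O(1/d)$,
\begin{equation}\label{kappa}
g=\frac{\eps(2d)^{\eps/2}}{\Gamma(1-\eps/2)},\qquad
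\kappa=\frac{g}{4d}\,\Gamma(\eps/2)\Gamma(1-\eps/2)
=\Gamma(1+\eps/2)\,(2d)^{-\gamma/2}.
\end{equation}

\subsection{The pressure at large $d$}

By isotropy, $C$ is a sum of products of Kronecker symbols and vectors
$\bx_{ab}$, with coefficients that depend on $s_{ab}=\bx_{ab}^2$:
\begin{equation}\label{decomp}
C=\sum_\sigma\delta_\sigma F_\sigma(s)+(\text{terms containing vectors}).
\end{equation}
Here $\sigma$ runs over the pairings of the $n$ points, and
$\delta_\sigma=\prod_{(ab)\in\sigma}\delta_{i_ai_b}$. We shall obtain a closed
equation for each $F_\sigma$, accurate to relative order $1/d$. The counting
rule is that a differentiation or contraction produces a factor $d$ only
through a trace $\delta_{kk}$.

Put $\pd_{ab}=\pd/\pd s_{ab}$ and $\cD_a=\sum_{c\ne a}\pd_{ac}$. For $a\ne b$,
\begin{equation}\label{nn}
\nabla_{ak}\nabla_{bl}F=-2\delta_{kl}\,\pd_{ab}F
+4\sum_{c\ne a,\;e\ne b}x_{ac,k}\,x_{be,l}\,\pd_{ac}\pd_{be}F .
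\end{equation}
Similarly, $\nabla_a^2=2d\,\cD_a+O(1)$ on every coefficient in (\ref{decomp}).
Therefore $\exp(t\nabla_a^2/2d)$ reduces to the shift $T_a(t)$ that replaces
$s_{ac}$ by $s_{ac}+t$ for all $c\neq a$. The nonlocal operators are integrals
of the heat semigroup:
\[
(\nabla^2)^{-1}=-\int_0^\infty e^{t\nabla^2}dt,\qquad
(-\nabla^2)^{\gamma/2}=-\frac1{\Gamma(\eps/2)}
\int_0^\infty t^{\eps/2-1}\nabla^2e^{t\nabla^2}dt .
\]
With (\ref{kappa}) they become integrals along a ray:
\begin{gather}
(\nabla_a^2)^{-1}=-\frac{I_a}{2d}+O(d^{-2}),\qquad
I_a=\int_0^\infty T_a(t)\,dt,\label{inv}\\
\kappa(-\nabla_a^2)^{\gamma/2}
=-\frac\eps2\int_0^\infty t^{\eps/2-1}\,T_a(t)\,\cD_a\,dt+O(1/d).\label{frac}
\end{gather}

Consider first the local terms $Y_{ab}=-W_{kl}\nabla_{ak}\nabla_{bl}C$. Define
\[
X_{ab}=s_{ab}^{\gamma/2},\qquad \cD=\sum_{a<b}\pd/\pd X_{ab}.
\]
By (\ref{W}) and (\ref{nn}), their sum acts on $F_\sigma$ as
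$d\gamma\cD+M_1+O(1/d)$, where
\begin{equation}\label{M1}
M_1=-4\sum_{a<b}s_{ab}^{\eps/2}\sum_{c\ne a,\;e\ne b}
(\bx_{ac}\cdot\bx_{be})\,\pd_{ac}\pd_{be}.
\end{equation}
On the coefficients of the terms with vectors it acts as $d\gamma\cD+O(1)$.

Now write $P_a=1-Q_a$ with $Q_a=\nabla_a(\nabla_a^2)^{-1}\dv_a$. Since $C$ is
transverse, the divergences act only on $W$:
\begin{align}
\dv_aY_{ab}&=-(\pd_jW_{kl})\,\nabla_{ak}\nabla_{bl}\,C_{\dots j\dots},
\label{div1}\\
\dv_a\dv_bY_{ab}&=(\pd_j\pd_{j'}W_{kl})\,\nabla_{ak}\nabla_{bl}\,
C_{\dots j\dots j'\dots}.\label{div2}
\end{align}
A trace uses at least two of the summed indices. So (\ref{div1}) contains at
most one trace and (\ref{div2}) at most two. The inverse Laplacians in $Q_a$
and $Q_aQ_b$ compensate these factors, by (\ref{inv}). Hence all the pressure
terms are $O(1)$, and
\[
M=d\gamma\cD+O(1),
\]
where the leading operator acts on each coefficient separately. It is inverted
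by integration along $X_{ab}\to X_{ab}+t$, since correlations decay at
infinity.

In the source, the terms with vectors are smaller than the Kronecker terms by a
factor $1/d$. For the force covariance this follows from transversality and
(\ref{inv}). By induction on $n$, the same is then true of $J$ and of $C$. The
terms with vectors therefore influence $F_\sigma$ only in the relative order
$1/d^2$.

It remains to apply the projectors to $\delta_\sigma F_\sigma$. We have
$\pd_jW_{kl}=\eps r^{\eps-2}r_j\delta_{kl}+O(1/d)$. With
$G_{ab}=s_{ab}^{\eps/2-1}\pd_{ab}F_\sigma$, equation (\ref{div1}) gives
\[
\dv_aY_{ab}=2d\eps\,x_{ab,j}\,(\delta_\sigma)_{\dots j\dots}\,G_{ab}+O(1).
\]
The gradient in $Q_a$ produces a pure Kronecker term when it acts on the factor
$x_{ab,j}$. So $-Q_aY_{ab}$ contributes $\eps\,\delta_\sigma I_aG_{ab}$, and
likewise with $a$ and $b$ exchanged.

In (\ref{div2}) two traces occur only if $(ab)\in\sigma$. In that case its
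leading part is $-2d^2\eps\,G_{ab}$ times the remaining Kronecker symbols. By
(\ref{inv}) and (\ref{nn}), $Q_aQ_bY_{ab}$ then contributes
$\eps\,\delta_\sigma\pd_{ab}I_aI_bG_{ab}$.

Collecting the terms, and denoting by $J_\sigma$ the coefficient of
$\delta_\sigma$ in $J$, we obtain
\begin{equation}\label{closed}
\bigl[d\gamma\cD+M_1+\Pi_\sigma+O(1/d)\bigr]F_\sigma=-J_\sigma,
\end{equation}
\begin{equation}\label{Pi}
\Pi_\sigma F_\sigma=\eps\sum_{a\ne b}I_aG_{ab}
+\eps\sum_{(ab)\in\sigma}\pd_{ab}I_aI_bG_{ab}
-\frac\eps2\sum_a\int_0^\infty t^{\eps/2-1}T_a(t)\cD_aF_\sigma\,dt .
\end{equation}
The first sum is over ordered pairs.

\subsection{The basis}

A term that is independent of one of the points does not contribute to $S_n$.
We call such terms reducible. A monomial in the $X_{ab}$ is irreducible only if
its pairs $(ab)$ cover all the points. The lowest possible degree is $m$, and
it is attained exactly by the pairings. Covering a point with a vector factor
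instead costs one power of $r$, which is more than $\gamma/2$. The leading
irreducible structures are therefore
\begin{equation}\label{basis}
\delta_\sigma\prod_{(ab)\in\tau}X_{ab},
\end{equation}
where $\sigma$ and $\tau$ are two pairings.

The union of $\sigma$ and $\tau$ splits into cycles with $2\mu_1,2\mu_2,\dots$
points, where $\mu$ is a partition of $m$. By the permutation symmetry of $C$,
the amplitude of (\ref{basis}) depends only on $\mu$. In the OPE it corresponds
to the operator
\[
p_\mu=\prod_ip_{\mu_i},\qquad p_k=\tr\Phi^k,\qquad
\Phi_{ij}=\pd_k\varphi_i\,\pd_k\varphi_j .
\]
This is the subfamily of $(\pd\varphi)^n$ singled out at one loop in
\cite{AAR}.

We extract the amplitudes by differentiating at the regular simplex:
\begin{equation}\label{A}
A_{\sigma\tau}(r)=(-1)^m\,\pd_\tau F_\sigma\big|_{\text{all }X_{ab}=r^\gamma},
\qquad \pd_\tau=\prod_{(ab)\in\tau}\frac{\pd}{\pd X_{ab}} .
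\end{equation}
The operator $\pd_\tau$ annihilates every reducible function. By assumption
(ii), the leading inertial-range behaviour is $A(r)=(r/L)^\Delta c$, where
$\Delta$ is the matrix of critical dimensions and the vector $c$ depends on the
forcing.

Take the force covariance to be the transverse projection of
$d\gamma\,\delta_{ij}\chi$. Here $\chi$ is a smooth, rapidly decreasing
function of $s/L^2$ with $\chi(0)=1$. Put $h(X)=\int_X^\infty\chi\,dX'$, so
that $h'=-1+O(r^2/L^2)$ in the inertial range. In the zeroth order the solution
is the Wick product $F_\sigma=\prod_{(ab)\in\sigma}h(X_{ab})$.

One solution is not enough to determine a matrix. Since $\Delta$ depends only
on $M$, we may use the more general source
\[
J=d\gamma\,P_1\cdots P_n\sum_{\sigma,\tau}a_{\sigma\tau}\,\delta_\sigma
\sum_{(ab)\in\tau}\chi(s_{ab})\prod_{(ce)\in\tau\setminus(ab)}h(X_{ce}),
\]
where $a_{\sigma\tau}$ is an arbitrary function of $\mu$. Then
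\begin{equation}\label{F0}
F^{(0)}_\sigma=\sum_\tau a_{\sigma\tau}\prod_{(ab)\in\tau}h(X_{ab}),
\qquad A=a+O(1/d).
\end{equation}
The Gaussian force corresponds to $a_{\sigma\tau}=\delta_{\sigma\tau}$.

Each term of either source contains a smooth even function of some
$\bx_{ab}/L$. The source is thus reducible up to relative corrections
$O(r^2/L^2)$. From now on we drop such corrections, including those multiplied
by logarithms.

\subsection{The matrix}

Apply $\pd_\tau$ to (\ref{closed}) at the simplex $X_{ab}=X=r^\gamma$. The
operator $\cD$ commutes with $\pd_\tau$ and becomes the total derivative in
$X$. Since $\gamma X\pd_X=r\pd_r$, we find
\begin{equation}\label{flow}
r\pd_rA_{\sigma\tau}=-\frac{(-1)^m}{d}\,X\,\pd_\tau(M_1+\Pi_\sigma)
F^{(0)}_\sigma+O(d^{-2}).
\end{equation}
We evaluate the two contributions for the term of (\ref{F0}) that belongs to a
pairing $\tau'$.

{\em The local part.} If both derivatives in (\ref{M1}) act on one factor $h$,
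they replace it by $4s^{1+\eps/2}\pd_s^2h=\gamma\eps$, and the result is
reducible. Suppose that they act on two factors, say $h(X_{12})h(X_{34})$. We
use $2\,\bx_{12}\cdot\bx_{34}=s_{14}+s_{23}-s_{13}-s_{24}$ and sum over
$a\in\{1,2\}$, $b\in\{3,4\}$. The two factors are then replaced by
\[
R=\frac{\gamma^2}{2}(s_{12}s_{34})^{-\eps/2}
(s_{13}+s_{24}-s_{14}-s_{23})
\bigl(s_{13}^{\eps/2}+s_{24}^{\eps/2}-s_{14}^{\eps/2}-s_{23}^{\eps/2}\bigr).
\]
Both of the last two brackets vanish at the simplex. For $X_{ab}=X+y_{ab}$, the
first variations of $s_{ab}$ and $s_{ab}^{\eps/2}$ are $2sy_{ab}/\gamma X$ and
$\eps s^{\eps/2}y_{ab}/\gamma X$. Hence
\[
R=\frac\eps X\,(y_{13}+y_{24}-y_{14}-y_{23})^2+O(y^3).
\]
The mixed derivative of $R$ equals $2\eps/X$ for the pairings $(13)(24)$ and
$(14)(23)$, and vanishes for $(12)(34)$. The other $m-2$ pairs of $\tau'$ must
belong to $\tau$, and each gives a factor $-1$.

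Write $\tau'\sim\tau$ if $\tau'$ is obtained from $\tau$ by a switch, that is,
by re-pairing the four points of two pairs. We have shown that
\begin{equation}\label{local}
(-1)^mX\,\pd_\tau M_1F^{(0)}_\sigma
=2\eps\sum_{\tau'\sim\tau}a_{\sigma\tau'} .
\end{equation}

{\em The pressure part.} In a product over $\tau'$, the shift $T_a$ affects
only the factor that contains the point $a$. Also $G_{ab}=0$ unless
$(ab)\in\tau'$. So $\Pi_\sigma$ acts on one factor at a time. On a function of
$s_{ab}$ alone, $I_a=I_b$ and $\pd_{ab}I_a=-1$. Therefore (\ref{Pi}) replaces
the factor $h(X_{ab})$ by
\begin{equation}\label{H}
H(s)=\eps(2-\theta)\int_0^\infty(s+t)^{\eps/2-1}h_s(s+t)\,dt
-\eps\int_0^\infty t^{\eps/2-1}h_s(s+t)\,dt .
\end{equation}
Here $h_s=\pd h/\pd s$, while $\theta=1$ if $(ab)\in\sigma$ and $\theta=0$
otherwise.

In the inertial range $h_s=-(\gamma/2)s^{-\eps/2}$, so both integrals depend
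logarithmically on $L$. Their derivatives with respect to $s$ converge without
the cutoff. Using
\[
\int_0^\infty t^{\eps/2-1}(s+t)^{-\eps/2-1}dt=\frac{2}{\eps s},
\]
we obtain
\[
\frac{\pd H}{\pd s}=\frac{\eps(2-\theta)\gamma}{2s}-\frac{\eps\gamma}{2s},
\qquad\text{that is,}\qquad
\frac{\pd H}{\pd X}=\frac{\eps(1-\theta)}{X}.
\]
Only $\tau'=\tau$ contributes to $\pd_\tau$, and the other $m-1$ factors give
$-1$ each. Thus
\begin{equation}\label{press}
(-1)^mX\,\pd_\tau\Pi_\sigma F^{(0)}_\sigma
=-\eps\,(m-|\sigma\cap\tau|)\,a_{\sigma\tau},
\end{equation}
where $|\sigma\cap\tau|$ is the number of common pairs.

We now insert (\ref{local}) and (\ref{press}) in (\ref{flow}) and compare with
$r\pd_rA=\Delta A$. Since $a$ is arbitrary, for all $0<\eps<2$
\begin{equation}\label{K}
\Delta=-\frac\eps d\,K_m+O(d^{-2}),\qquad
(K_ma)_{\sigma\tau}=2\sum_{\tau'\sim\tau}a_{\sigma\tau'}
-(m-|\sigma\cap\tau|)\,a_{\sigma\tau}.
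\end{equation}

The matrix $K_m+m$ has non-negative entries, and any two pairings are connected
by switches. By the Perron--Frobenius theorem, the largest eigenvalue
$\Lambda_m$ of $K_m$ is simple, with positive left and right eigenvectors. In
$S_n$ each factor $-X_{ab}$ becomes $2r^\gamma$. For the Gaussian force, in the
leading order at fixed $T=(\eps/d)\ln(L/r)$, this gives
\begin{equation}\label{flat}
S_{2m}/S_2^m=\sum_{\sigma,\tau}\bigl(e^{TK_m}a\bigr)_{\sigma\tau},
\qquad a_{\sigma\tau}=\delta_{\sigma\tau}.
\end{equation}
The leading eigenvector enters (\ref{flat}) with a positive weight. This
establishes (\ref{main}).

\subsection{Checks}

Without the pressure term, the largest eigenvalue in (\ref{K}) is twice the
number of switches, which is $2m(m-1)$. This reproduces (\ref{scalar}).

In the bases $\{p_1^2,p_2\}$ and $\{p_1^3,p_1p_2,p_3\}$, formula (\ref{K})
gives
\begin{equation}\label{K23}
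K_2=\begin{pmatrix}0&4\\2&0\end{pmatrix},\qquad
K_3=\begin{pmatrix}0&12&0\\2&0&8\\0&6&3\end{pmatrix}.
\end{equation}
These are the one-loop matrices displayed in equation (4.7) of \cite{AAGK}. For
general $m$, formula (\ref{Z}) below reproduces the fusion and decay rules
stated there.\footnote{The diagonal elements in equation (4.6) of the arXiv
version of \cite{AAGK} are printed with the opposite overall sign. The examples
(4.7) have the sign found here.}

The coefficient in (\ref{press}) can be checked at finite $\eps$ in the
momentum representation. For the pair function it says that the traceless part
of the flux of $\varphi_i\varphi_j$ decays along the cascade as $k^{-\eps/d}$.
At large $d$, the flow transfers the wave number $p$ to $k=(p^2+q^2)^{1/2}$ at
the rate $gp^2q^{-1-\eps}dq$. The spectrum $p^{-1-\gamma}$ therefore carries
the flux
\[
\frac g\eps\int_0^k p^{\eps-1}(k^2-p^2)^{-\eps/2}dp
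=\frac g\eps\,\frac{\pi}{2\sin(\pi\eps/2)} .
\]
In each transfer the projectors multiply the trace by $1-q^2/(k^2d)$ and the
traceless part by $1-2q^2/(k^2d)$. The first factor is balanced by the term
$\kappa$, because energy is conserved. The excess loss of the traceless part,
per unit of $\ln p$, is
\[
\frac gd\int_0^\infty\frac{q^{1-\eps}\,dq}{1+q^2}
=\frac gd\,\frac{\pi}{2\sin(\pi\eps/2)} .
\]
The ratio of the loss to the flux is $\eps/d$, as required.

\section{The spectrum for arbitrary order}\label{sec:spectrum}

Consider two pairs of $\tau$. If they lie in different cycles of
$\sigma\cup\tau$, both switches merge the cycles. If they lie in the same
cycle, one switch cuts it in two and the other preserves its length. Also,
$|\sigma\cap\tau|$ is the number of parts of $\mu$ equal to $1$. Hence $K_m$ is
the matrix, in the basis $p_\mu$, of the operator
\begin{equation}\label{Z}
\begin{gathered}
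K_m=Z+N-m,\qquad N=p_1\frac{\pd}{\pd p_1},\\
Z=\sum_{j,k\ge1}\Bigl[2jk\,p_{j+k}\frac{\pd^2}{\pd p_j\pd p_k}
+(j+k)\,p_jp_k\frac{\pd}{\pd p_{j+k}}\Bigr]
+\sum_{k\ge1}k(k-1)\,p_k\frac{\pd}{\pd p_k}.
\end{gathered}
\end{equation}
The operator $Z$ is twice the Laplace--Beltrami operator of the theory of zonal
polynomials. Its relation to the switch walk on pairings is known \cite{DH}.

We use the following standard facts about the zonal polynomials $P_\lambda$,
which are the Jack polynomials with parameter $2$ (see \cite{Stanley} and
\cite[ch.~VI]{Mac}). They are labelled by the partitions $\lambda$ of $m$. They
are orthogonal for the scalar product in which $\aver{1,1}=1$ and $p_k$ is
adjoint to $2k\,\pd/\pd p_k$. They satisfy
\begin{equation}\label{z}
ZP_\lambda=z_\lambda P_\lambda,\qquad
z_\lambda=2\sum_i\lambda_i(\lambda_i-i).
\end{equation}
For a cell of the Young diagram with arm $a$ and leg $l$, put
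\[
b_\lambda=1-\frac1{2a+l+2}.
\]
Then $\|P_\lambda\|^{-2}$ is the product of $b_\lambda$ over all the cells. By
the Pieri rule, $p_1P_\nu$ is a sum over the diagrams $\lambda$ obtained by
adding one cell to $\nu$. The coefficient of $P_\lambda$ is the product of
$b_\lambda/b_\nu$ over the cells of $\nu$ in the column of the added cell.

Let $u$ be multiplication by $p_1/\sqrt2$. Then $N=uu^T$ and $u^Tu-uu^T=1$. In
the orthonormal basis $P_\lambda/\|P_\lambda\|$ the quoted facts give
$u_{\lambda\nu}>0$ and
\begin{equation}\label{u}
u_{\lambda\nu}^2=\prod_{\rm column}\frac{b_\lambda}{b_\nu}\Big/
\prod_{\rm row}\frac{b_\lambda}{b_\nu},
\end{equation}
where the products run over the cells of $\nu$ in the column and in the row of
the added cell.

In this basis $K_m$ is symmetric, and $0\le N\le m$. So $K_m$ is diagonalizable
with real spectrum. In particular, the remainder in (\ref{K}) changes each
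exponent only by $O(d^{-2})$.

\subsection{The leading exponent}

Let $m\ge2$, and let $e_0$, $e_1$ be the basis vectors for $\lambda=(m)$ and
$\lambda=(m-1,1)$. From (\ref{u}),
\[
\alpha\equiv u^2_{(m),(m-1)}=\frac{m}{2m-1},\qquad
\beta\equiv u^2_{(m-1,1),(m-1)}=\frac{4(m-1)^2}{(2m-1)(2m-3)} .
\]
The vector $u^Te_0$ is proportional to $P_{(m-1)}$. Therefore
\[
K_me_0=[m(2m-3)+\alpha]\,e_0+\sqrt{\alpha\beta}\;e_1 .
\]
Write $\Lambda_m=m(2m-3)+\alpha+\delta$. The variational principle gives
$\delta\ge0$.

Let $K'$ be the compression of $K_m$ to the orthogonal complement of $e_0$. The
value $z_\lambda$ increases when a cell is moved to a higher row, and
$z_{(m-1,1)}=2m^2-6m+2$. From $0\le N\le m$ we get
\[
\Lambda_m-K'\ge3m-2,\qquad
\aver{e_1,(\Lambda_m-K')e_1}\le4m-2+\alpha+\delta .
\]
Eliminating the complement from the eigenvalue equation gives
\[
\delta=\alpha\beta\,\aver{e_1,(\Lambda_m-K')^{-1}e_1}.
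\]
The first inequality shows that $\delta\le\alpha\beta/(3m-2)$.

Next, $\alpha\beta=8/9$ for $m=2$, and $\alpha\beta<m/(2m-3)\le1$ for $m\ge3$.
Hence $\delta<1/4$ and $\alpha+\delta<1$. For a positive matrix $B$ one has
$\aver{e_1,B^{-1}e_1}\ge1/\aver{e_1,Be_1}$, so the second inequality gives
$\delta\ge\alpha\beta/(4m-1)$. Thus for every $m\ge2$
\begin{equation}\label{bounds}
\frac{w_m}{4m-1}\le\Lambda_m-m(2m-3)-\frac{m}{2m-1}\le\frac{w_m}{3m-2},
\quad w_m=\frac{4m(m-1)^2}{(2m-1)^2(2m-3)} .
\end{equation}

\subsection{The correction exponents}

Now let $m\to\infty$. We call $j=m-\lambda_1$ the level of $\lambda$. For
bounded $j$ we have $\lambda=(m-j,\mu)$, where $\mu$ is any partition of $j$,
so level $j$ is a copy of the space on which $K_j$ acts. By (\ref{z}),
\[
z_\lambda=2m^2-(4j+2)m+2j^2+z_\mu .
\]

For a cell with arm $m-O(1)$, a bounded change of the arm or the leg multiplies
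$b$ by $1+O(m^{-2})$. Suppose that $\nu$ is obtained from $\lambda$ by removing
a cell of $\mu$, which turns $\mu$ into $\mu'$. Then (\ref{u}) differs from the
corresponding product for $\mu$ by one such factor, so
\[
u_{\lambda\nu}=u_{\mu\mu'}+O(m^{-2}).
\]
Suppose instead that the last cell of the first row is removed. The column
product is then empty. The row product telescopes, apart from at most $j$
factors $1+O(m^{-2})$, and
\[
u_{\lambda\nu}^2=\frac{\lambda_1}{2\lambda_1-1}+O(m^{-2})
=\frac12+\frac1{4m}+O(m^{-2}).
\]

The operator $N=uu^T$ changes the level by at most one. The formulae above give
the blocks of $K_m$:
\begin{equation}\label{blocks}
\begin{gathered}
(K_m)_{jj}=E_j+K_j+\frac1{4m}+O(m^{-2}),\qquad
(K_m)_{j+1,j}=\frac{u}{\sqrt2}+O(m^{-1}),\\
E_j=2m^2-(4j+3)m+2j^2+j+\tfrac12 .
\end{gathered}
\end{equation}
In the second block $u$ acts on the partitions $\mu$.

Fix $\ell\ge0$ and let $x=E_\ell+O(1)$. Denote by $K_>$ and $K_<$ the
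compressions of $K_m$ to the levels $j>\ell$ and $j<\ell$. These two parts are
not coupled to each other. By the monotonicity of $z_\lambda$ and the bound
$N\le m$,
\[
K_>\le z_{(m-\ell-1,\,\ell+1)}=x-3m+O(1).
\]
By (\ref{blocks}), $K_<\ge x+4m-O(1)$. Both resolvents at $x$ are therefore
$O(1/m)$.

For a unit vector $e$ of level $\ell+1$, equation (\ref{blocks}) gives
$(x-K_>)e=4me+O(1)$. Hence
\[
(x-K_>)^{-1}e=\frac{e}{4m}+O(m^{-2}).
\]
In the same way, $(x-K_<)^{-1}e=-e/4m+O(m^{-2})$ on level $\ell-1$. Eliminating
all the other levels, we obtain on level $\ell$ the effective matrix
\begin{equation}\label{eff}
E_\ell+K_\ell+\frac1{4m}+\frac{u^Tu-uu^T}{8m}+O(m^{-2})
=E_\ell+K_\ell+\frac3{8m}+O(m^{-2}).
\end{equation}

The signature of a symmetric matrix is additive under such an elimination. So
the number of eigenvalues of $K_m$ above $x$ equals the total dimension of the
levels $j<\ell$ plus the number of eigenvalues of (\ref{eff}) above $x$. It
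follows that the eigenvalues of $K_m$, taken in decreasing order, form
consecutive groups $\ell=0,1,2,\dots$. For fixed $\ell$ and $m\to\infty$, group
$\ell$ consists of the numbers
\begin{equation}\label{branches}
2m^2-(4\ell+3)m+2\ell^2+\ell+\frac12+\omega+\frac3{8m}+O(m^{-2}),
\end{equation}
where $\omega$ runs over the eigenvalues of $K_\ell$, with multiplicity. Here
$K_0=K_1=0$.

\section{Conclusion}

For the passive vector field with pressure, the even structure functions behave
in the inertial range as $S_{2m}\propto r^{m(2-\eps)}(r/L)^{-\xi_{2m}}$, with
$\xi_{2m}=\eps\Lambda_m/d+O(d^{-2})$ for all $0<\eps<2$. The Kolmogorov value
$\eps=4/3$ is included. The whole matrix (\ref{K}) is linear in $\eps$, so the
higher loops do not contribute in the order $1/d$, although the pressure
operator (\ref{Pi}) depends on $\eps$ non-polynomially.

The matrices (\ref{K23}) give $\Lambda_2=2\sqrt2$ and $\Lambda_3\approx9.674$,
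the largest root of $x^3-3x^2-72x+72$. These one-loop values of \cite{AAR,AAGK}
thus hold for finite $\eps$. Formula (\ref{flat}) also describes the crossover
from Gaussian statistics, for example
\[
S_4/S_2^2=3\cosh(2\sqrt2\,T)+3\sqrt2\,\sinh(2\sqrt2\,T),\qquad
T=(\eps/d)\ln(L/r).
\]

The bounds (\ref{bounds}) determine the exponent of any order without
diagonalization, with relative error $O(m^{-3})$. For $n=18$, for instance,
they give $135.544<\Lambda_9<135.551$. They also show that
\[
\tfrac12<\Lambda_m-m(2m-3)<1\qquad(m\ge2).
\]
So all the even functions with $n\ge4$ are anomalous. Compared with the scalar
value (\ref{scalar}), the pressure lowers the coefficient of $\eps/d$ by an
amount between $m-1$ and $m-\frac12$.

Formula (\ref{branches}) gives every upper branch of the spectrum, which was
described only empirically in \cite{AAGK}. Up to the common term
$3/(8m)+O(m^{-2})$, the four largest eigenvalues are
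\[
2m^2-3m+\tfrac12,\qquad 2m^2-7m+\tfrac72,\qquad
2m^2-11m+\tfrac{21}2\pm2\sqrt2 .
\]
The constant terms at high order are thus fixed by the spectra of the low
orders. The same matrices govern the one-loop large-$d$ exponents for advection
by the stirred Navier--Stokes velocity \cite{AAGK}, so (\ref{bounds}) and
(\ref{branches}) apply to that problem too.

The passage from the model to the matrix rests on assumptions (i) and (ii),
which have not been proved here. The limit $d\to\infty$ is taken at fixed $m$
and $\eps$, and the first order in $1/d$ is not numerically accurate at $d=3$.
The three-dimensional exponents at finite $\eps$ remain to be found.

\end{document}
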